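# Schrödinger equation for currents with vorticity in Coulomb electron systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy of $N\ge2$ Coulomb-interacting electrons in a three-dimensional periodic cell is minimized at prescribed current density. For an open dense set of the external potentials with a nondegenerate ground state, every sufficiently small and regular current, whatever its vorticity, has exactly one minimizing state and exactly one Lagrange multiplier. Both depend analytically on the current. The same holds near generic nondegenerate current carrying ground states of any strength, and also when the density is prescribed. The Vignale–Rasolt functional is therefore locally analytic without regularization. The equation for the multiplier is elliptic exactly when a kinetic energy tensor is positive definite, and the electron repulsion generically makes it so. The local formula $a=I/\rho$ can underestimate the multiplier by an arbitrarily large factor.

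## I. Introduction

One way to describe a current carrying molecule without reservoirs is to minimize its energy at a prescribed current density $I$. Kosov and Greer [1] introduced a vector Lagrange multiplier $a$ for this constraint. Kosov [2] closed the one-particle equation by setting $a=I/\rho$, where $\rho$ is the density. Current constraints in transport theory are examined further in [3].

The closure in [2] comes from the continuity equation $\operatorname{div}(I-\rho a)=0$, which in three dimensions leaves a divergence-free field undetermined. The derivation also presupposes that a minimizer and a multiplier exist. For one particle they often do not, since a smooth current $\rho\nabla S$ must obey $I\cdot\operatorname{curl}I=0$.

The same questions arise in current-density functional theory [4]. States with prescribed density and current were constructed in [5–7], but were not shown to be ground states. Differentiability of the energy functional has been secured by Moreau–Yosida regularization [8]. Nondegenerate ground states depend analytically on the potentials [9], although the inverse problem for the density is ill-posed in the topologies of [10].

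Two recent results come closest to ours. The inversion is locally well-posed for *noninteracting* electrons with prescribed *density* [11]. Laestadius [12] has solved the equation of vanishing total current for two Coulomb electrons in a specially constructed axisymmetric potential. We know of no result that gives a function-valued multiplier for an open set of currents of an interacting three-dimensional system.

This paper gives such a result. Section II states it and finds a necessary and sufficient condition for the multiplier equation to be elliptic. Section III proves that the Coulomb repulsion makes the multiplier unique and the condition generic. Section IV treats two electrons, tests the formula $a=I/\rho$, and shows that the theorem fails for one particle. Two regularity statements are proved in the appendices.

## II. Schrödinger equation with prescribed current

### A. Variational principle

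Let $\mathbb T$ be a cubic three-dimensional torus. Let $w$ be the periodic Coulomb potential, which is analytic away from $0$, with $w-1/|x|$ smooth near $0$. Wave functions belong to the space $\mathcal H$ of antisymmetric $N$-electron functions with a fixed value of $S_z$. In atomic units,

$$
H=-\tfrac12\Delta+V(v)+\sum_{k<l}w(x_k-x_l),\qquad V(\varphi)=\sum_k\varphi(x_k),
$$

$$
J(a)=-i\sum_k\Big[a(x_k)\cdot\nabla_k+\tfrac12\operatorname{div}a(x_k)\Big].
$$

Write $x=x_1$ and $y=(x_2,\dots,x_N)$, and regard $\Psi$ as a function of $x$ with values in $\mathfrak h=L^2(\mathbb T^{N-1};\mathbb C^{2^N})$. Put $(f,g)=N\langle f,g\rangle_{\mathfrak h}$, antilinear in $f$. Then

$$
\rho=(\Psi,\Psi),\qquad j=\operatorname{Im}(\Psi,\nabla_x\Psi),\qquad \langle\Psi,J(a)\Psi\rangle=\int a\cdot j .
$$

Fix $3<p<\infty$ and take a real $v\in L^p(\mathbb T)$. This admits nuclei of finite size. Multipliers and currents are real and lie in the Banach spaces

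$$
\mathcal A=\{a\in L^p:\operatorname{div}a\in L^p\},\qquad
\mathcal Y=\{I\in W^{1,p}:\operatorname{curl}I\in W^{1,p}\}.
$$

Every $C^2$ vector field belongs to $\mathcal Y$. A subscript $0$ on a function space means zero mean.

Let $\mathcal E(I)$ be the infimum of $\langle\Phi,H\Phi\rangle$ over normalized $\Phi\in\mathcal H$ of finite kinetic energy with $j_\Phi=I$. The associated Schrödinger equation is

$$
\big(H-J(a)\big)\Psi=E\Psi,\qquad j_\Psi=I. \tag{1}
$$

Call $(v,a)$ *nondegenerate* if the lowest eigenvalue of $H-J(a)$ in $\mathcal H$ is simple. This is an open condition. For every $N$ it holds, for example, at $a=0$ in a deep well $\lambda^2U(\lambda x)$ whose lowest $N$ levels are simple, because the repulsion is then of relative order $1/\lambda$.

Suppose that (1) holds with $\Psi$ a nondegenerate ground state with gap $\gamma$. Every competitor $\Phi$ satisfies

$$
\langle\Phi,H\Phi\rangle=\langle\Phi,(H-J(a))\Phi\rangle+\int a\cdot I
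\ \ge\ E+\int a\cdot I+\gamma\big(1-|\langle\Psi,\Phi\rangle|^2\big). \tag{2}
$$

Thus $\Psi$ is the unique global minimizer up to a phase. The same inequality applies to ensembles. What remains is to find $a$ for a given $I$.

### B. Self-consistent Schrödinger equation

By Appendix A, the ground-state pair $(j,\rho)\in\mathcal Y\times W^{2,p}$ is a real-analytic function of the nondegenerate pair $(v,a)$. Consider variations $\delta a=b$ and $\delta v=-\varphi$. They define the response operators

$$
\chi:\mathcal A\to\mathcal Y,\quad b\mapsto\delta j\quad(\varphi=0),
$$

$$
\hat\chi:\mathcal A\times L^p_0\to\mathcal Y\times W^{2,p}_0,\quad (b,\varphi)\mapsto(\delta j,\delta\rho).
$$

Call $(v,a)$ *regular* if $\chi$ is bijective, and *fully regular* if both $\chi$ and $\hat\chi$ are. These are open conditions.

**Theorem 1.** *Let $N\ge2$.*

*(a) The potentials $v$ for which $(v,0)$ is fully regular are open and dense among those for which it is nondegenerate. For $v$ in a dense $G_\delta$ subset of $L^p$, the fully regular multipliers are open and dense among all nondegenerate multipliers, of any size.*

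*(b) For every $v$, the map $a\mapsto j$ is an analytic diffeomorphism from the set of regular multipliers onto an open subset of $\mathcal Y$. For $I$ in that subset, the constrained problem has a unique minimizer, also among ensembles. It is the nondegenerate ground state of $H-J(a[I])$, where $a[I]$ is the inverse map. It solves (1) with no other multiplier in $\mathcal A$. The energy $\mathcal E$ is analytic there, and $\delta\mathcal E/\delta I=a[I]$.*

*(c) Suppose that $(v,0)$ is regular, with energy $E_0$ and response $\chi_0$. Then (b) covers every sufficiently small $I\in\mathcal Y$, and*

$$
a[I]=\chi_0^{-1}I+O(\|I\|_{\mathcal Y}^3),\qquad
\mathcal E(I)=E_0+\tfrac12\int I\cdot\chi_0^{-1}I+O(\|I\|_{\mathcal Y}^4). \tag{3}
$$

*For such $I$, the following iteration converges geometrically to $a[I]$:*

$$
a_0=0,\qquad a_{n+1}=a_n+\chi_0^{-1}\big(I-j(a_n)\big). \tag{4}
$$

*(d) Near a fully regular pair, $(v,a)\mapsto(\rho,j)$ is an analytic diffeomorphism onto an open subset of $\{\rho\in W^{2,p}:\int\rho=N\}\times\mathcal Y$, with $v$ taken modulo constants. On that subset the pure-state and ensemble Vignale–Rasolt functionals coincide and are analytic.*

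The Vignale–Rasolt functional is the least kinetic plus interaction energy at given $(\rho,j)$. The theorem is proved in Section III C.

### C. The equation for the Lagrange multiplier

Introduce five $\mathfrak h$-valued functions of $x$ and their real Gram matrix:

$$
e_0=\Psi,\qquad (e_1,e_2,e_3)=2\nabla_x\Psi,\qquad e_4=2i\Psi,\qquad \hat G_{\mu\nu}(x)=\operatorname{Re}(e_\mu,e_\nu).
$$

The matrix is continuous in $x$ by Appendix A. Its block with indices $0,\dots,3$ is

$$
G=\begin{pmatrix}\rho&\nabla\rho^{T}\\ \nabla\rho&4\tau\end{pmatrix},\qquad \tau_{kl}=\operatorname{Re}(\partial_k\Psi,\partial_l\Psi).
$$

By taking a Schur complement, $\hat G>0$ means that $\rho>0$ and that the tensor

$$
\tau-\frac{\nabla\rho\otimes\nabla\rho}{4\rho}-\frac{j\otimes j}{\rho}
$$

is positive definite. Up to normalization, this is the real part of the intrinsic kinetic energy tensor of Sen and Tellgren [13].

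**Theorem 2.** *Let $(v,a)$ be nondegenerate. The operator $\chi$ is Fredholm if and only if $G(x)>0$ for all $x$, and $\hat\chi$ is Fredholm if and only if $\hat G(x)>0$ for all $x$. The index is then zero. The kernel of $\hat\chi$ consists of the solutions of*

$$
\big(J(b)+V(\varphi)\big)\Psi=c\Psi,\qquad c\in\mathbb R, \tag{5}
$$

*and the kernel of $\chi$ consists of those with $\varphi=0$.*

*Proof.* We treat $\hat\chi$. Deleting the component $\mu=4$ gives the proof for $\chi$. The sign $\simeq$ denotes equality up to a compact operator acting on $(b,\varphi)$.

*Step 1: the kernel.* Put $K=H-J(a)-E$. Let $\Xi$ be the part of $(J(b)+V(\varphi))\Psi$ orthogonal to $\Psi$. With the phase chosen so that $\delta\Psi\perp\Psi$,

$$
K\,\delta\Psi=\Xi,\qquad \int(b\cdot\delta j+\varphi\,\delta\rho)=2\langle\Xi,K^{-1}\Xi\rangle. \tag{6}
$$

Since $K>0$ on the orthogonal complement of $\Psi$ in $\mathcal H$, the response vanishes exactly when $\Xi=0$.

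*Step 2: reduction to trigonometric polynomials.* Let $P_0$ remove the mean, and let $P_T$ project onto divergence-free fields of mean zero. Put $\Pi=\operatorname{diag}(P_0,P_T,P_0)$ on $L^p(\mathbb T;\mathbb R^5)$. The maps

$$
\alpha(b,\varphi)=(\operatorname{div}b,\ P_Tb,\ \varphi),\qquad
\beta(\delta j,\delta\rho)=(\operatorname{div}\delta j,\ \operatorname{curl}\operatorname{curl}\delta j,\ -\Delta\delta\rho)
$$

take $\mathcal A\times L_0^p$ and $\mathcal Y\times W_0^{2,p}$, respectively, onto the range of $\Pi$. Each has the constant vector fields as its kernel. We claim that

$$
\beta\hat\chi\simeq\Pi\hat G\alpha. \tag{7}
$$

We use the spaces $X$ and $Z$ of Appendix A. The operator $K-\frac12(1-\Delta)$ is compact from $X$ to $Z$. Hence (6) gives $\delta\Psi\simeq\eta_\Psi$ in $X$, where

$$
\eta_\Phi=2(1-\Delta)^{-1}\big(J(b)+V(\varphi)\big)\Phi .
$$

Therefore $\hat\chi\simeq B(\Psi,\eta_\Psi)$, with

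$$
B(\Phi,\eta)=\Big(\operatorname{Im}\big[(\Phi,\nabla_x\eta)-(\nabla_x\Phi,\eta)\big],\ 2\operatorname{Re}(\Phi,\eta)\Big).
$$

We prove $\beta B(\Phi,\eta_\Phi)\simeq\Pi\hat G\alpha$ for every $\Phi\in X$, with $e_\mu$ and $\hat G$ now formed from $\Phi$. By Appendix A, both sides are continuous in $\Phi\in X$ in operator norm. Compact operators are closed in that norm, so it suffices to treat a finite sum

$$
\Phi=\sum_m\phi_m(x)h_m(y).
$$

Here the $\phi_m$ are trigonometric polynomials, and the $h_m$ are orthonormal spinor plane waves with $-\Delta_yh_m=\lambda_mh_m$.

*Step 3: proof of (7).* Only the components of $\eta_\Phi$ along these $h_m$ enter $B$. The terms of $J(b)+V(\varphi)$ with $k\ge2$ therefore contribute an operator of finite rank.

Put $f=(\operatorname{div}b,b,\varphi)$. The term with $k=1$, applied to $\Phi$, equals $-\frac i2\sum_\mu f_\mu e_\mu$. Put $u=(1-\Delta_x)^{-1}f\in W^{2,p}$. For smooth $\phi$, the function

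$$
(1+\lambda_m-\Delta_x)(\phi u)-\phi f=\lambda_m\phi u-2\nabla\phi\cdot\nabla u-u\Delta\phi
$$

is bounded in $W^{1,p}$ by $C\|f\|_p$, and $W^{1,p}$ embeds compactly in $L^p$. We may thus replace $\eta_\Phi$ by $-i\sum_\mu u_\mu e_\mu$.

Write $g=\hat Gu=(g_0,\mathbf g,g_4)$. Substitution gives $B=(\mathbf g-\nabla g_0,\ g_4)$, and so

$$
\beta B=\Pi(-\Delta g)+(\operatorname{div}\mathbf g,0,0).
$$

The three quantities $\operatorname{div}\mathbf g$, $\ -\Delta g-\hat Gf$ and $f-\alpha(b,\varphi)$ are bounded in $W^{1,p}$ by $C\|f\|_p$. This proves (7).

*Step 4: the symbol.* By (7), $\hat\chi$ is Fredholm exactly when $\Pi\hat G\Pi+1-\Pi$ is, and the two indices agree. The latter is a singular integral operator with continuous coefficients. Its symbol is

$$
\pi(\omega)\hat G(x)\pi(\omega)+1-\pi(\omega),\qquad \pi(\omega)=\operatorname{diag}(1,\ 1-\omega\omega^T,\ 1),\quad|\omega|=1 .
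$$

On $L^p$ of a closed manifold, such an operator is Fredholm if and only if its symbol is everywhere invertible [14]. We have $\hat G\ge0$, and every vector of $\mathbb R^5$ lies in the range of some $\pi(\omega)$. The condition is therefore equivalent to $\hat G>0$. In that case the homotopy $(1-t)\hat G+t$ shows that the index is zero. ∎

## III. Schrödinger equation for Coulomb electrons

In Sections III A and III B, the potentials $v$ and $a$ are smooth and $N\ge2$. Let $\Omega$ be the set of configurations in which no two electrons coincide, and put $\Omega_x=\{y:(x,y)\in\Omega\}$. The ground state is smooth on $\Omega$.

We use Garrigue's unique continuation theorem [15], which covers these Hamiltonians. It states that a nonzero $H^2_{\rm loc}$ solution vanishes neither on a set of positive measure nor to infinite order, in the $L^2$ sense, at any point.

### A. Uniqueness of the multiplier

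**Lemma 3.** *If $b$ and $\varphi$ are smooth and satisfy (5), then $b$ is constant.*

*Proof.* Let $\psi$ be a nonzero spin component of $\Psi$. Equation (5) reads $\sum_kb(x_k)\cdot\nabla_k\psi=\mu\psi$, with $\mu$ smooth on $\mathbb T^N$. Let $f_t$ be the flow of $b$, and let $F_t=f_t\times\dots\times f_t$. This flow preserves $\Omega$. Integration along it gives

$$
\psi\circ F_t=m_t\psi, \tag{8}
$$

where $m_t$ is smooth and nowhere zero on $\mathbb T^N$.

Fix any $x_*\in\mathbb T$. Choose a configuration $X_*$ with $x_1=x_2=x_*$ and no other coincidence. Let $\xi$ be the displacement from $X_*$, and put $r=x_1-x_2$. Appendix B shows that, in root mean square over $|\xi|<s$,

$$
\psi=Q_d(\xi)+Q_{d+1}(\xi)+|r|R(\xi)+O(s^{d+3/2}). \tag{9}
$$

Here $Q_d\ne0$ and $R\ne0$ are homogeneous polynomials of degree $d$, and $Q_{d+1}$ is homogeneous of degree $d+1$.

The same kind of expansion holds at $F_t(X_*)$, with a polynomial $\tilde R$ in place of $R$. By (8), the degree $d$ is the same there. Put $M=Df_t(x_*)$ and $\Lambda=DF_t(X_*)$. Then

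$$
|f_t(x_1)-f_t(x_2)|=|Mr|+O(|\xi|^2).
$$

Compare the terms of degree $d+1$ in (8). Under $\xi\mapsto-\xi$, the polynomial terms have parity $(-1)^{d+1}$, while the others have parity $(-1)^d$. Hence

$$
|Mr|\,\tilde R(\Lambda\xi)=m_t(X_*)\,|r|\,R(\xi).
$$

Square this identity. The irreducible polynomial $|r|^2$ occurs to an odd power on the right, so it divides $|Mr|^2$. Thus $M^TM$ is a multiple of the identity. Differentiation at $t=0$ gives

$$
\partial_kb_l+\partial_lb_k=\tfrac23\delta_{kl}\operatorname{div}b\quad\text{on }\mathbb T .
$$

For a Fourier coefficient with $q\ne0$, this says $q_k\hat b_l+q_l\hat b_k=\frac23\delta_{kl}\,q\cdot\hat b$. The left side has rank at most two, so $q\cdot\hat b=0$. Contraction with $q$ then gives $\hat b=0$. ∎

**Proposition 4.** *Let $(v,a)$ be smooth and nondegenerate. Suppose that $b\cdot\nabla(v-\frac12|a|^2)\not\equiv0$ for every constant vector $b\neq0$. If $G>0$ everywhere, the pair is regular. If $\hat G>0$ everywhere, it is fully regular.*

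*Proof.* By Theorem 2, it suffices to show that (5) has only the zero solution. We treat $\hat G$. For $G$, set $\varphi=0$ and omit $e_4$.

We first show that $f=(\operatorname{div}b,b,\varphi)$ is smooth. Equation (5) expresses $\sum_\nu f_\nu(x)e_\nu(x)$ through $c\Psi$ and the terms with $k\ge2$. Fix $x_0$. The vectors $e_\nu(x_0)$ are independent over $\mathbb R$. We can therefore choose $g_\mu\in C_c^\infty(\Omega_{x_0})$ such that the matrix $\operatorname{Re}(g_\mu,e_\nu(x))$ is invertible and smooth near $x_0$.

Pair the equation with $g_\mu$. In the terms with $k\ge2$, the function $f$ is integrated in $y$ against smooth functions of $(x,y)$, so the result is smooth in $x$. Solving the linear system shows that $f$ is smooth near $x_0$.

By Lemma 3, $b$ is constant. On $\Omega$ we then have

$$
0=i\big[J(b)+V(\varphi),K\big]\Psi
=\Big(V(b\cdot\nabla v+a\cdot\nabla\varphi)-J\big((b\cdot\nabla)a+\nabla\varphi\big)\Big)\Psi. \tag{10}
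$$

By Lemma 3 again, $(b\cdot\nabla)a+\nabla\varphi$ is constant. Its mean is zero, so it vanishes. Equation (10) becomes

$$
V\big(b\cdot\nabla(v-\tfrac12|a|^2)\big)\Psi=0 .
$$

Since $\Psi\ne0$ almost everywhere, $b\cdot\nabla(v-\frac12|a|^2)=0$. Thus $b=0$, and then $\nabla\varphi=0$. As $\varphi$ has mean zero, it vanishes. ∎

### B. Positivity of the Gram matrix

Let $\mathcal V$ be the separable Banach space of real potentials with $\sum_qe^{|q|}|\hat v(q)|<\infty$. It embeds continuously in every $C^k$ and is dense in $L^p$.

**Proposition 5.** *Fix a smooth $a$. For $v$ outside a meagre subset of $\mathcal V$, if $(v,a)$ is nondegenerate then $\hat G(x)>0$ for all $x$.*

*Proof.* Let $L$ denote a differential operator in $x$ with constant complex coefficients, followed by evaluation at a point $x_0$. Thus $L\Psi$ is a smooth function on $\Omega_{x_0}$. When $L\Psi=0$, define $\mathcal T_L\varphi=L\,\delta\Psi$, where $\delta\Psi$ is the response to $\delta v=-\varphi\in\mathcal V$.

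We show that generically a relation $L\Psi=0$ forces $\mathcal T_L$ to have finite rank, and that the repulsion then excludes the relation.

*Step 1: outside a meagre set of $v$, every $L$ with $L\Psi=0$ has $\mathcal T_L$ of finite rank.*

This is a transversality argument of the kind used by Uhlenbeck [16]. The map $v\mapsto\Psi$ is locally analytic from $\mathcal V$ into $C^k$ on compact subsets of $\Omega$. Indeed, the unnormalized eigenfunction is holomorphic in $L^2$ for complex $v$, and interior elliptic estimates bound it locally uniformly in $C^k$.

Bound the order of $L$. Then $L$, including its base point, ranges over a manifold of some finite dimension $n_0$. Suppose that at some $(v,L)$ we have $L\Psi=0$ and $\mathcal T_L$ has infinite rank. We can choose $n_0+1$ real or imaginary parts of point values of $L\Psi$, and $n_0+1$ directions $\varphi_i$, with invertible Jacobian.

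Write $v=v'+\sum_it_i\varphi_i$, with $v'$ in a closed complement. By the implicit function theorem, all nearby solutions of $L\Psi=0$ lie on a $C^1$ graph $t=t(v',L)$. Restrict $v'$ to a closed neighborhood and $L$ to a compact one. The projection of this graph to $\mathcal V$ is closed. It meets each $(n_0+1)$-dimensional fibre $v'=\text{const}$ in a null set, so it is nowhere dense.

By separability, countably many such neighborhoods cover all these pairs $(v,L)$. Taking the union over all orders proves Step 1. From now on, $v$ lies outside this meagre set.

*Step 2: rapidly oscillating perturbations.* Fix a reciprocal lattice vector $q\ne0$, and put $\kappa=|q|^2/2$ and $D_k=q\cdot(-i\nabla_k-a(x_k))$. For integers $n\ge1$,

$$
e^{-inq\cdot x_k}Ke^{inq\cdot x_k}=\kappa n^2+nD_k+K .
$$

Define smooth functions on $\Omega$ by

$$
A^{(k)}_{-1}=0,\qquad \kappa A_0^{(k)}=\Psi,\qquad \kappa A_m^{(k)}=-D_kA_{m-1}^{(k)}-KA_{m-2}^{(k)}. \tag{11}
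$$

We claim that

$$
L\Psi=0\quad\Longrightarrow\quad LA_m^{(2)}=0\ \text{ for all }m. \tag{12}
$$

Extend the response complex-linearly, and let $\delta\Psi_n$ correspond to $\varphi=e^{inq\cdot x}$. By (6), this sequence is bounded in $L^2$ and grows at most polynomially in each $C^k_{\rm loc}(\Omega)$. Put

$$
U_n=\sum_ke^{inq\cdot x_k}\sum_{m=0}^{m_*}n^{-2-m}A_m^{(k)} .
$$

By (6) and (11), $K(\delta\Psi_n-U_n)$ is a bounded multiple of $\Psi$ plus oscillating terms with smooth amplitudes of order $n^{-1-m_*}$. It is therefore bounded in $C^{m_*+1}_{\rm loc}(\Omega)$. By interior elliptic estimates, so is $\delta\Psi_n-U_n$.

For $g\in C_c^\infty(\Omega_{x_0})$, consider

$$
c_n=\big\langle e^{inq\cdot x_2}g,\ L\,\delta\Psi_n\big\rangle_{\mathfrak h}.
$$

By Step 1, the functions $L\,\delta\Psi_n$ lie in a fixed finite-dimensional space of smooth functions. Their coefficients in a basis grow at most polynomially. Hence $c_n$ decays faster than every power of $n$.

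The terms of $U_n$ with $k\ne2$ also give rapidly decaying contributions, by integration by parts in $x_2$. The remainder $\delta\Psi_n-U_n$ contributes $O(n^{\operatorname{ord}L-m_*-1})$. Therefore

$$
\sum_{m=0}^{m_*}n^{-2-m}\langle g,LA_m^{(2)}\rangle_{\mathfrak h}=O(n^{\operatorname{ord}L-m_*-1}).
$$

Since $m_*$ is arbitrarily large and $g$ is arbitrary, (12) follows.

*Step 3: a first-order relation forces $\Psi(x_0,\cdot)=0$.* Write $D=D_2$. Give $D$ weight one and $K$ weight two. By (11), $A_m^{(2)}$ is a combination of all words of weight $m$ in $D$ and $K$, applied to $\Psi$, and each word has a nonzero coefficient. Also $K\Psi=0$, and

$$
C:=[K,D]=-ih+C',\qquad h=(q\cdot\nabla w)(x-x_2), \tag{13}
$$

where $C'$ involves only the variables $y$.

Suppose that $\hat G(x_0)$ is singular. Then $L\Psi=0$ for some nonzero $L=\lambda+\nu\cdot\nabla_x$ at $x_0$, with $\lambda\in\mathbb C$ and $\nu\in\mathbb R^3$. If $\nu=0$, this already says $\Psi(x_0,\cdot)=0$.

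Otherwise use (12) with $m=3$. The words are $D^3$, $DK$ and $KD$. Since $L$ commutes with $D$ and $C'$, and $KD\Psi=C\Psi$, we obtain

$$
0=L(h\Psi)=\big(\nu\cdot w''(x_0-x_2)\,q\big)\,\Psi(x_0,y)
$$

for every $q$. The determinant of the Hessian $w''$ is analytic on $\mathbb T\setminus\{0\}$ and behaves as $2|x|^{-9}$ near $0$. Thus $w''$ is invertible almost everywhere, and again $\Psi(x_0,\cdot)=0$.

*Step 4: the contradiction.* Let $\ell\ge1$ be the lowest order of an $x$-derivative of $\Psi$ that is not identically zero on $\{x_0\}\times\Omega_{x_0}$. It is finite by unique continuation. Take $L=\partial_x^\sigma$ at $x_0$, with $|\sigma|=\ell-1$. Then $L\Psi=0$.

Call a differential operator *tangential* if it has smooth coefficients on $\Omega$ and contains no $x$-derivative. For every tangential $S$, the function $S\Psi$ vanishes to order at least $\ell$ at $x=x_0$. Hence $LS\Psi=0$.

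Use (12) with $m=5$. The operators $D$ and $C$ are tangential. Commuting $K$ to the right shows that each word with at most one $K$ acts on $\Psi$ as a tangential operator. Words whose rightmost letter is $K$ annihilate $\Psi$. Only $K^2D\Psi=[K,C]\Psi$ remains. By (13),

$$
[K,C]=i\nabla_xh\cdot\nabla_x+\text{a tangential operator}.
$$

Consequently, for every $q$,

$$
\big(w''(x_0-x_2)\,q\big)\cdot\nabla_x\partial_x^\sigma\Psi(x_0,y)=0 .
$$

All $x$-derivatives of order $\ell$ therefore vanish at $x_0$. This contradicts the choice of $\ell$. ∎

### C. Proof of Theorem 1

(a) Fix a smooth $a$. On an open dense subset of $\mathcal V$, the function $v-\frac12|a|^2$ has nonzero Fourier coefficients at three independent wave vectors. Apply Propositions 4 and 5 and Baire's theorem. They show that the fully regular $v$ are dense in the open set

$$
\mathcal N_a=\{v\in L^p:(v,a)\text{ is nondegenerate}\}.
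$$

The choice $a=0$ gives the first statement.

Next take a sequence of smooth fields $a^{(n)}$ dense in $\mathcal A$. Let $O_n$ consist of those $v$ for which either $(v,a^{(n)})$ is fully regular or $v\notin\overline{\mathcal N_{a^{(n)}}}$. Each $O_n$ is open and dense in $L^p$. For $v\in\bigcap_nO_n$, every nondegenerate $a^{(n)}$ is fully regular. This gives the second statement.

(b) The analytic inverse function theorem makes $a\mapsto j$ a local diffeomorphism at each regular $a$. Inequality (2) identifies the minimizer $\Psi$.

If $\Psi$ also solves (1) with $a'$, then $J(a-a')\Psi\in\mathbb R\Psi$. Theorem 2 gives $a-a'\in\ker\chi=\{0\}$. Two regular multipliers with the same current share their ground state by (2), so the map is globally injective.

Finally, $\mathcal E=E+\int a\cdot I$ and $\delta E=-\int\delta a\cdot I$. Hence $\delta\mathcal E=\int a\cdot\delta I$.

(c) Complex conjugation gives $j(-a)=-j(a)$. Thus $j(0)=0$, the inverse map is odd, and (3) follows. The derivative of the map in (4) vanishes at $a=0$. For small $I$, that map is therefore a contraction of a small ball into itself.

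(d) Apply the inverse function theorem to $\hat\chi$. The argument of (2) shows that both functionals equal $E-\int v\rho+\int a\cdot j$, which is analytic in $(\rho,j)$. ∎

## IV. Example calculations

### A. Two electrons

For two electrons, an explicit condition replaces genericity.

**Corollary 6.** *Let $N=2$ and $S_z=0$, and let $v$ be smooth. If $v$ is not constant along any fixed direction, then $(v,0)$ is fully regular. Otherwise it is not regular.*

*Proof.* The ground state is a nondegenerate singlet with a nonnegative symmetric spatial part $\psi$. Near the diagonal, $e^{-|x-y|/2}\psi$ solves an elliptic equation with bounded coefficients (Appendix B). It is therefore $C^1$, and Harnack's inequality gives $\psi>0$ everywhere.

Suppose that $\lambda\psi(x_0,y)+\nu\cdot\nabla_x\psi(x_0,y)=0$ for all $y\ne x_0$, with $\nu\neq0$. Let $y$ approach $x_0$ from the two directions $\pm\nu$. The limits of the left side differ by $|\nu|\psi(x_0,x_0)\neq0$, which is impossible. Thus $\nu=0$, and then $\lambda=0$. So $\hat G>0$, and Proposition 4 applies.

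Conversely, suppose that $b\cdot\nabla v=0$ for a constant $b\ne0$. Then $J(b)$ commutes with $H$, so $b\in\ker\chi$. ∎

In the regular case, the quadratic term of (3) also bounds the energy at *every* amplitude:

$$
\mathcal E(I)\le E_0+\tfrac12\int I\cdot\chi_0^{-1}I\qquad\text{for all }I\in\mathcal Y. \tag{14}
$$

To see this, put $b=\chi_0^{-1}I$. By (6), $\delta\psi=i\Theta\psi$, with $\Theta(x,y)$ real, symmetric and in $H^1$. Consider $\psi e^{i\Theta}$, a backflow state in the sense of Feynman and Cohen [17]. Its current is linear in $\Theta$ and equals $\chi_0b=I$ exactly. Its energy exceeds $E_0$ by

$$
\tfrac12\int\psi^2|\nabla\Theta|^2=\langle\delta\psi,K\delta\psi\rangle=\tfrac12\int b\cdot\chi_0b .
$$

### B. A transverse current wave

The identity $\langle\Psi,[V(\varphi),K]\Psi\rangle=0$ gives $\operatorname{div}(I-\rho a)=0$, as in [2]. If $a=\nabla\theta$, a nondegenerate ground state is $e^{iV(\theta)}$ times a real function, and the formula $a=I/\rho$ is exact.

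Now let $(v,0)$ be regular, and take the steady current

$$
I=\varepsilon\,\nu\cos(q\cdot x),\qquad|\nu|=1,\quad\nu\cdot q=0,\quad q\ne0 .
$$

Its norm in $\mathcal Y$ is comparable to $|\varepsilon||q|^2$. When that quantity is small, (3) makes $\|a[I]\|_{\mathcal A}$ comparable to it as well. The continuity equation gives $\operatorname{div}a=-a\cdot\nabla\log\rho$. Here $\rho$ is uniformly positive and bounded in $C^1$. Therefore

$$
\|a[I]\|_p\asymp|\varepsilon||q|^2,\qquad\|I/\rho\|_p\asymp|\varepsilon|, \tag{15}
$$

with constants independent of $\varepsilon$ and $q$. The local formula misses a factor of order $|q|^2$.

### C. One particle

For $N=1$, the wave function takes values in $\mathbb C$, so $G$ has rank at most two. By Theorem 2, no pair is regular.

The quadratic law (3) also fails. Let $\phi_0>0$ be the ground state, put $\rho_0=\phi_0^2$, and write a competitor as $\phi_0f$. Its excess energy is $\frac12\int\rho_0|\nabla f|^2$. Moreover,

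$$
|\operatorname{curl}(j/\rho_0)|=2\,|\nabla\operatorname{Re}f\times\nabla\operatorname{Im}f|\le|\nabla f|^2 .
$$

We obtain a ground-state version of the vorticity bound of [13]:

$$
\mathcal E(\varepsilon I)\ge E_0+\frac{|\varepsilon|}2\int\rho_0\,\big|\operatorname{curl}(I/\rho_0)\big|. \tag{16}
$$

Summing over natural orbitals gives the same bound for ensembles and for two noninteracting electrons with $S_z=0$. For that pair, a current with $\operatorname{curl}(I/\rho_0)\neq0$ costs energy at least linear in its amplitude. With the repulsion present, Corollary 6 makes the cost quadratic and analytic.

## V. Conclusions

For two or more Coulomb electrons, the Schrödinger equation with prescribed current is locally well-posed near generic nondegenerate ground states, with no restriction on the vorticity. Its solution is the unique global minimizer of the energy. The multiplier obeys an elliptic equation whose symbol is built from the Gram matrix of $\Psi$ and its gradient, and at small current the iteration (4) solves it. Prescribing the density as well gives open sets of pure-state representable pairs on which the Vignale–Rasolt functional is analytic.

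The proofs require a periodic cell and exclude point nuclei, although the electron repulsion is the exact Coulomb one. They do not show that every large current has a regular multiplier, and they do not address how a voltage should be assigned to the constrained state.

## Appendix A: Regularity of the ground state

Let $Z=L^p(\mathbb T;\mathfrak h)$. Let $X$ consist of the functions whose derivatives of order at most two, in all $3N$ variables, lie in $Z$. No permutation symmetry is imposed. Trigonometric polynomials are dense in both spaces. Since $p>3$,

$$
X\subset W^{2,p}(\mathbb T;\mathfrak h)\subset C^1(\mathbb T;\mathfrak h).
$$

For $|\sigma|\le2$, the operator $\partial^\sigma(1-\Delta)^{-1}$ is a Fourier multiplier in $x$ that satisfies Mikhlin's bounds in the operator norm of $\mathfrak h$. The Hilbert-space multiplier theorem [18], transferred to the torus, shows that $1-\Delta:X\to Z$ is an isomorphism.

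Convolution with the Fejér kernels in all variables has finite rank. It approximates $\Phi$ in $Z$ with error $o(1)\|\nabla\Phi\|_Z$. The identity and the first derivatives are therefore compact from $X$ to $Z$.

Next we have the bounds

$$
\|f(x_k)\Phi\|_Z+\|f(x_k)\nabla_k\Phi\|_Z\le C\|f\|_p\|\Phi\|_X,\qquad
\|f(x_k-x_l)\Phi\|_Z\le C\|f\|_2\|\Phi\|_X .
$$

The first bound with $k=1$ follows from $X\subset C^1(\mathbb T;\mathfrak h)$. The remaining cases follow at fixed $x$ from the three-dimensional embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$ in one of the variables $y$. Approximating the coefficients by smooth functions shows that every term of $H-J(a)$ other than the Laplacian is compact from $X$ to $Z$.

Thus $H-J(a)-z:X\to Z$ is Fredholm of index zero. It is injective, hence invertible, whenever $z$ lies outside the spectrum of the unsymmetrized operator on $L^2$.

The Riesz projection around $E$ therefore maps $Z$ to $X$ and is analytic in $(v,a)$. It has finite rank, and $Z$ is dense in $L^2$, so its whole range lies in $X$. It preserves $\mathcal H$ and has rank one there. Applying it to a fixed ground state and normalizing gives an analytic map $(v,a)\mapsto\Psi\in X$.

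Finally, $W^{1,p}$ and $W^{2,p}$ are algebras, and

$$
\operatorname{curl}\operatorname{Im}\big[(\Phi,\nabla_x\eta)-(\nabla_x\Phi,\eta)\big]_k
=2\sum_{l,m}\epsilon_{klm}\operatorname{Im}(\partial_l\Phi,\partial_m\eta).
$$

Hence the map $B$ of Section II C is bounded from $X\times X$ to $\mathcal Y\times W^{2,p}$. The pair $(j,\rho)=\frac12B(\Psi,\Psi)$ is therefore analytic in $(v,a)$.

## Appendix B: The wave function at a contact point

We prove (9). Expansions of this type are due to Kato [19] and to Hoffmann-Ostenhof, Hoffmann-Ostenhof and Stremnitzer [20]. The argument below includes the first-order terms needed here.

Near $X_*$, the equation has the form

$$
\Delta\psi=\frac{2}{|r|}\psi+c_1\cdot\nabla\psi+c_0\psi,
$$

with smooth $c_0$ and $c_1$. Since $\Delta|r|=4/|r|$, the function $e^{-|r|/2}\psi$ solves an equation with bounded coefficients. It is therefore $C^1$, and $\psi$ is Lipschitz.

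Write $f=O(s^\gamma)$ for a bound on the root mean square of $f$ over $|\xi|<s$. Write $f=O_1(s^\gamma)$ if also $\nabla f=O(s^{\gamma-1})$. We use two facts.

1. If $f=O_1(s^\gamma)$, then $f/|r|=O(s^{\gamma-1})$. This is Hardy's inequality in the three variables $r$, applied with a cutoff at scale $s$.
2. If $f\in H^2_{\rm loc}$ and $\Delta f=O(s^{\gamma-2})$ for a noninteger $\gamma>0$, then $f$ is a harmonic polynomial of degree less than $\gamma$ plus $O_1(s^\gamma)$. This is the pointwise estimate of Calderón and Zygmund [21].

Suppose that $\psi=O_1(s^{d-1/2})$, as holds for $d=0$. The equation and the first fact give $\Delta\psi=O(s^{d-3/2})$. By the second fact,

$$
\psi=Q_d+O_1(s^{d+1/2}),
$$

with $Q_d$ harmonic and homogeneous of degree $d$. If $Q_d=0$, increase $d$ by one and repeat. Unique continuation guarantees that this process ends with $Q_d\ne0$.

The linear map

$$
R\mapsto|r|\Delta(|r|R)=4R+2r\cdot(\nabla_1-\nabla_2)R+|r|^2\Delta R
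$$

preserves the homogeneous polynomials of degree $d$. If $R$ is in its kernel, then $|r|R\in H^2_{\rm loc}$ is harmonic and homogeneous of degree $d+1$, hence a polynomial. Its parity is $(-1)^d$, so $R=0$. The map is therefore bijective, and there is an $R\ne0$ with $\Delta(|r|R)=2Q_d/|r|$.

Choose a homogeneous polynomial $Q'$ of degree $d+1$ with $\Delta Q'=c_1(X_*)\cdot\nabla Q_d$. The remainder $f=\psi-Q_d-|r|R-Q'$ satisfies

$$
\Delta f=\frac{2(\psi-Q_d)}{|r|}+c_1\cdot\nabla\psi-c_1(X_*)\cdot\nabla Q_d+c_0\psi=O(s^{d-1/2}).
$$

By the second fact, $f$ is a polynomial of degree at most $d+1$ plus $O(s^{d+3/2})$. Since $f=O(s^{d+1/2})$, that polynomial is homogeneous of degree $d+1$. This proves (9).
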